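# A short proof of existence for the subcritical coupled Dirac system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong and Lu used Rabinowitz–Floer homology to find a nontrivial solution of $Du=g|v|^{q-1}v$, $Dv=f|u|^{p-1}u$ on a closed spin manifold, for exponents below the critical hyperbola. We give a one-page proof: solve the two equations alternately and normalize. Apart from the standard linear estimates for $D$, it uses only convexity and the Arzelà–Ascoli theorem. The solution lies in every $W^{1,r}$ when $f,g$ are continuous, and it is $C^1$ when they are Hölder continuous. The original statement claims $C^1$ regularity for all positive continuous coefficients. We show that this clause is false on every closed spin manifold of dimension at least two.

## 1. Introduction

Let $M$ be a closed Riemannian spin manifold of dimension $n\ge2$, with Dirac operator $D$. Let $f,g$ be strictly positive continuous functions on $M$. We study the system

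$$
Du=g\,|v|^{q-1}v,\qquad Dv=f\,|u|^{p-1}u \tag{1}
$$

under the subcriticality condition

$$
\frac1{p+1}+\frac1{q+1}>\frac{n-1}{n}. \tag{2}
$$

A *solution* is a pair of continuous spinors satisfying (1) in the sense of distributions.

**Theorem 1.** *Let $p,q>1$ satisfy (2), and assume $0\notin\operatorname{Spec}(D)$. Then (1) has a solution with $u\not\equiv0$, $v\not\equiv0$, and $u,v\in W^{1,r}$ for all $r<\infty$. If $f,g\in C^{0,\theta}$ for some $0<\theta<1$, then $u,v\in C^{1,\theta}$.*

This is the main theorem of Gong and Lu [6, Theorem 1.1], with one necessary correction. (They display the system with $p$ and $q$ interchanged, which is immaterial because (2) is symmetric.) We prove existence under exactly their hypotheses. We prove $C^1$ regularity for Hölder coefficients, which covers the standing assumption of [6, §2] that the Hamiltonian, and hence $f$ and $g$, is $C^2$. Read literally, however, their theorem asserts a $C^1$ solution when $f$ and $g$ are only continuous. That assertion is false.

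**Theorem 2.** *There is a dense $G_\delta$ set $\mathcal R\subset C^0(M,\mathbb R)$ with the following property. For every positive $g\in\mathcal R$, every positive continuous $f$, and all $p,q>1$, the only solution of (1) in $C^1\times C^1$ is $(0,0)$.*

In particular, there are counterexamples with $f=1$ and $g$ uniformly as close to $1$ as we wish.

### Previous work

The proof in [6] constructs a Rabinowitz–Floer homology on a product of fractional Sobolev spaces, proves its invariance under continuation, and computes it in one degree for a Morse–Bott model. Later, Gong and Lu [7] treated coupled Dirac systems by generalized linking and fountain theorems, and Yang [13] used Galerkin approximation and linking. These works allow more general Hamiltonians, and [7] gives infinitely many solutions. All of them work with a strongly indefinite functional.

The simplest variational methods for related problems remove the indefiniteness by duality or by eliminating one unknown. For a single Dirac equation this was done by Ammann [1] and Raulot [9]. For Lane–Emden systems, see the survey [3, §§3–4]. Xian and Yang [12] find weak solutions of $D(|Du|^{r-2}Du)=h(x,u)$ by critical point theory; this includes the equation obtained from (1) by eliminating $v$ when $g=1$. Along these routes one needs weak compactness, a compact Sobolev embedding and an Euler–Lagrange equation to get a weak solution. A separate bootstrap is then needed to show that it is bounded.

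### What is new

Our proof takes place in the space of continuous spinors. It uses no critical point theory, weak convergence, spectral splitting or integrability bootstrap.

The iteration and its monotonicity come from the nonlinear power method, which Boyd [4] used to compute matrix norms. Versions for differential operators appear in Hynd–Lindgren [8] and Ercole [5], where compactness comes from an embedding of the energy space. The observation made here is that (2) makes one round of the normalized iteration *sublinear in the supremum norm*. This single estimate gives both compactness of the iterates and continuity of the limit.

The new contributions are this proof of Theorem 1 (Section 2) and Theorem 2 (Section 3). Section 4 shows that the same argument removes the hypothesis on the spectrum. Section 2 does not depend on the later sections.

### Linear facts

Write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, $(\varphi,\psi)=\int_M\langle\varphi,\psi\rangle$, and $\|\cdot\|_r$ for the $L^r$ norm. If $0\notin\operatorname{Spec}(D)$, then $G=D^{-1}$ is injective and symmetric: $(G\varphi,\psi)=(\varphi,G\psi)$ for $\varphi,\psi\in L^2$. The standard $L^r$ and Schauder estimates say that

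$$
G:L^r\to W^{1,r}\quad(1<r<\infty),\qquad G:C^{0,\theta}\to C^{1,\theta}\quad(0<\theta<1) \tag{3}
$$

are bounded; see [1, Chapter 3], [2, Appendix] or [11, Chapter 13]. By Morrey's embedding $W^{1,s}\subset C^{0,1-n/s}$ and the Arzelà–Ascoli theorem,

$$
G:L^s\to C^0\ \text{ is bounded and compact for every } s\in(n,\infty). \tag{4}
$$

The proof of Theorem 1 uses nothing else about $D$.

## 2. Proof of Theorem 1

Put $P(u)=f|u|^{p-1}u$ and $Q(v)=g|v|^{q-1}v$. These are continuous maps of $C^0$ into itself. Let

$$
S=\Big\{u\in C^0:\int_M f|u|^{p+1}=1\Big\},\qquad T=\Big\{v\in C^0:\int_M g|v|^{q+1}=1\Big\}.
$$

By strict convexity, $|w|^{p+1}\ge|u|^{p+1}+(p+1)\langle|u|^{p-1}u,\,w-u\rangle$, with equality only where $w=u$. Multiplying by $f$ and integrating gives

$$
(P(u),w)\le1\quad\text{for }u,w\in S,\quad\text{with equality if and only if }w=u. \tag{5}
$$

The same holds for $Q$ on $T$.

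**Step 1: iterate.** Choose any $u_0\in S$. Since $G$ is injective, we can define $v_k\in T$, $u_{k+1}\in S$ and normalizing constants $a_k,b_k>0$ by

$$
GP(u_k)=a_kv_k,\qquad GQ(v_k)=b_ku_{k+1}\qquad(k\ge0). \tag{6}
$$

The symmetry of $G$ and (5) give

$$
\begin{aligned}
a_k&=(GP(u_k),Q(v_k))=b_k\,(P(u_k),u_{k+1})\le b_k,\\
b_k&=(GQ(v_k),P(u_{k+1}))=a_{k+1}\,(Q(v_k),v_{k+1})\le a_{k+1}.
\end{aligned} \tag{7}
$$

Thus $0<a_0\le b_0\le a_1\le b_1\le\cdots$.

**Step 2: bound the iterates.** By (2), we can fix $s>n$ with $\frac1{p+1}+\frac1{q+1}>1-\frac1s$. Then

$$
\alpha:=p-\frac{p+1}{s}<\frac{p+1}{q+1},\qquad \beta:=q-\frac{q+1}{s}<\frac{q+1}{p+1}.
$$

Both numbers are positive because $s>2$ and $p,q>1$. Hence $\alpha\beta<1$.

For $u\in S$ we have

$$
\|P(u)\|_s^s=\int_M f^{s-1}|u|^{s\alpha}\cdot f|u|^{p+1}\le\|f\|_\infty^{s-1}\,\|u\|_\infty^{s\alpha},
$$

and similarly for $Q$ on $T$. By (4), (6) and $a_k,b_k\ge a_0$, there are constants $C,C_1$ independent of $k$ such that

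$$
\|v_k\|_\infty\le C\|u_k\|_\infty^{\alpha},\qquad
\|u_{k+1}\|_\infty\le C\|v_k\|_\infty^{\beta}\le C_1\|u_k\|_\infty^{\alpha\beta}.
$$

By induction, $\|u_k\|_\infty\le\max\{\|u_0\|_\infty,\ C_1^{1/(1-\alpha\beta)}\}$ for all $k$. So $(u_k)$ and $(v_k)$ are uniformly bounded.

**Step 3: pass to the limit.** The numbers $a_k=(GP(u_k),Q(v_k))$ are now bounded, so $a_k$ and $b_k$ increase to a common limit $\lambda\in(0,\infty)$. By (4) and (6), a subsequence of the triples $(u_k,v_k,u_{k+1})$ converges uniformly to some $(u,v,w)\in S\times T\times S$. The first line of (7) gives $(P(u),w)=1$, so $w=u$ by (5). Therefore

$$
GP(u)=\lambda v,\qquad GQ(v)=\lambda u.
$$

By homogeneity, the nonzero spinors

$$
U=\lambda^{-\frac{q+1}{pq-1}}\,u,\qquad V=\lambda^{-\frac{p+1}{pq-1}}\,v
$$

satisfy $U=GQ(V)$ and $V=GP(U)$. Hence they solve (1).

Since $P(U)$ and $Q(V)$ are continuous, (3) gives $U,V\in W^{1,r}$ for all $r<\infty$, and so $U,V\in C^{0,\theta}$ for all $\theta<1$. If $f,g\in C^{0,\theta}$, then $P(U),Q(V)\in C^{0,\theta}$, and (3) gives $U,V\in C^{1,\theta}$. ∎

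## 3. Proof of Theorem 2

It is classical that Schauder estimates fail for merely continuous data. Here we need a single $g$ that excludes all nontrivial $C^1$ solutions at once. We show that a $C^1$ solution forces a certain singular integral of $g$ to be bounded at each point where $v\neq0$. We then apply the Banach–Steinhaus principle of condensation of singularities.

For each $y\in M$, fix normal coordinates $x$ centred at $y$ on a closed ball $|x|\le R$, where $R=R(y)$. For $0<\varepsilon<R$ define

$$
\Lambda_{y,\varepsilon}(g)=\int_{\varepsilon<|x|<R}g(x)\,\frac{x_1x_2}{|x|^{n+2}}\,dx,
$$

where $dx$ is Lebesgue measure.

**Lemma.** *Let $g$ be a continuous real function, and let $u,\psi$ be $C^1$ spinors with $Du=g\psi$. If $\psi(y)\ne0$, then $\sup_\varepsilon|\Lambda_{y,\varepsilon}(g)|<\infty$.*

*Proof.* Trivialize the spinor bundle over the ball by lifting a smooth orthonormal frame $e_j=\partial_j+O(|x|)$. Then

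$$
D=\sum_j\gamma_j\,\partial_{e_j}+B(x).
$$

Here $B$ is smooth, and the $\gamma_j$ are constant skew-Hermitian matrices with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. Let $D_0=\sum_j\gamma_j\partial_j$, so that $D_0^2=-\sum_j\partial_j^2$.

Since $u$ is $C^1$, we have $Du=D_0u+B(0)u(0)+O(|x|)$. Put

$$
w(x)=u(x)-u(0)-x_1\gamma_1B(0)u(0).
$$

Then $D_0w=D_0u+B(0)u(0)$. Using $\psi(x)=\psi(0)+O(|x|)$, we obtain

$$
w=O(|x|),\qquad D_0w=g(x)\psi(0)+O(|x|). \tag{8}
$$

The function $h=x_1/|x|^n$ is harmonic away from $0$. Let $\xi$ be the constant spinor with $\gamma_2\xi=\psi(0)$, and put

$$
K=D_0(h\xi)=\sum_j(\partial_jh)\,\gamma_j\xi.
$$

Then $D_0K=0$ away from $0$, and $K=O(|x|^{-n})$. The Clifford relations give $\langle\gamma_2\xi,\gamma_j\xi\rangle=\delta_{2j}|\psi(0)|^2$, so

$$
\langle\psi(0),K\rangle=|\psi(0)|^2\,\partial_2h=-n|\psi(0)|^2\,\frac{x_1x_2}{|x|^{n+2}}.
$$

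Since $|x|^{1-n}$ is integrable near $0$, (8) yields

$$
\int_{\varepsilon<|x|<R}\langle D_0w,K\rangle\,dx=-n|\psi(0)|^2\,\Lambda_{y,\varepsilon}(g)+O(1), \tag{9}
$$

uniformly in $\varepsilon$.

On the other hand, $D_0K=0$ implies $\langle D_0w,K\rangle=\sum_j\partial_j\langle\gamma_jw,K\rangle$. By the divergence theorem, the left side of (9) is a sum of integrals over the spheres of radii $\rho=\varepsilon$ and $\rho=R$. Each is $O(\rho\cdot\rho^{-n}\cdot\rho^{n-1})=O(1)$. Since $\psi(0)\neq0$, the lemma follows. ∎

*Proof of Theorem 2.* The norm of $\Lambda_{y,\varepsilon}$ as a functional on $C^0(M,\mathbb R)$ is

$$
\int_{\varepsilon<|x|<R}\frac{|x_1x_2|}{|x|^{n+2}}\,dx=c_n\log\frac R\varepsilon,\qquad c_n>0,
$$

which is unbounded as $\varepsilon\to0$. By the Banach–Steinhaus theorem [10, Theorem 5.8], the set

$$
\mathcal R_y=\Big\{g\in C^0(M,\mathbb R):\ \sup_\varepsilon|\Lambda_{y,\varepsilon}(g)|=\infty\Big\}
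$$

is a dense $G_\delta$. Choose a countable dense set $Y\subset M$. By Baire's theorem, $\mathcal R=\bigcap_{y\in Y}\mathcal R_y$ is also a dense $G_\delta$.

Let $g\in\mathcal R$, and let $(u,v)$ be a $C^1$ solution of (1). Since $q>1$, the spinor $\psi=|v|^{q-1}v$ is $C^1$, and $Du=g\psi$. By the lemma, $\psi$ vanishes on $Y$. Hence $v\equiv0$. Then $f|u|^{p-1}u=Dv=0$, so $u\equiv0$. ∎

## 4. Removing the hypothesis on the spectrum

**Proposition 3.** *Theorem 1 remains true when $0\in\operatorname{Spec}(D)$.*

*Proof.* The kernel $N$ of $D$ is a finite-dimensional space of smooth spinors. Let $G$ now be the Green operator, which vanishes on $N$ and inverts $D$ on $N^\perp$. It is symmetric and satisfies (3) and (4).

For $w\in C^0$, let $\pi_fw$ be the point of $w+N$ that minimizes the norm $\|z\|_f=(\int_M f|z|^{p+1})^{1/(p+1)}$. Minimality gives $\|\pi_fw-w\|_f\le2\|w\|_f$. Differentiating along $N$ at the minimum, and using the equivalence of norms on $N$, we obtain

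$$
P(\pi_fw)\perp N,\qquad \|\pi_fw-w\|_\infty\le C\|w\|_\infty. \tag{10}
$$

Define $\pi_g$ in the same way, with $g,q,Q$ in place of $f,p,P$.

Take any continuous $w\notin N$, and let $u_0\in S$ be a positive multiple of $\pi_fw$. Replace (6) by

$$
\pi_gGP(u_k)=a_kv_k,\qquad \pi_fGQ(v_k)=b_ku_{k+1}.
$$

Inductively, $P(u_k)$ and $Q(v_k)$ are nonzero and orthogonal to $N$. Applying $D$ to the left sides therefore gives $P(u_k)$ and $Q(v_k)$. So the left sides are nonzero, the iteration is well defined, and

$$
a_kDv_k=P(u_k),\qquad b_kDu_{k+1}=Q(v_k). \tag{11}
$$

The corrections made by $\pi_f$ and $\pi_g$ lie in $N$, so they do not affect the pairings in (7). By (10), they change only the constants in Step 2. They are then bounded in the finite-dimensional space $N$, so the iterates still have uniformly convergent subsequences.

As in Step 3, $(u_k,v_k,u_{k+1})\to(u,v,u)$ along a subsequence. Passing to the limit in (11) gives $\lambda Dv=P(u)$ and $\lambda Du=Q(v)$. The same rescaling produces a solution $(U,V)$ of (1). Finally, $U-GQ(V)$ and $V-GP(U)$ lie in $N$ and are smooth, so the regularity statements follow as before. ∎
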